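\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\winms}{\mathrm{WIN(MS)}}
\newcommand{\psat}{\textnormal{\textsc{Pattern-Sat}}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NQ}{\mathsf{NTIME}(N^{O(\log N)})}
\newcommand{\step}{\mathsf{step}}
\newcommand{\twin}{\mathsf{twin}}
\newcommand{\bg}{\mathsf{big}}
\newcommand{\far}{\mathsf{far}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\nxt}{\mathsf{next}}
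\newcommand{\Lit}{\mathrm{Lit}}

\title{The Multi-Structural Game Is NEXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multi-structural (MS) game, played by Spoiler and Duplicator on two sets of structures, measures how many quantifiers a first-order sentence needs in order to separate the two sets. Fagin, Immerman, Kolaitis, Lenchner, and Sengupta proved that deciding the winner is PSPACE-hard and lies in NEXPTIME. They conjectured that the problem is NEXPTIME-complete, and asked what happens on ordered structures. We prove the conjecture for every schema with a relation symbol of arity at least two. Hardness holds already when each side consists of a single undirected graph. We also settle the ordered case for every schema that has such a symbol besides the order: the problem is then complete for nondeterministic time $N^{O(\log N)}$, where $N$ is the input length. Both lower bounds come from one construction, which exploits the fact that Spoiler's moves on a structure can depend only on the pebbles on that structure.
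\end{abstract}

\section{Introduction}

Much of what is known about the limits of first-order logic on finite structures has been proved with games between two players, Spoiler and Duplicator. Each game corresponds to a resource. Spoiler wins the $m$-round Ehrenfeucht--Fra\"iss\'e (EF) game on two structures exactly when a sentence of quantifier rank at most $m$ tells them apart. Pebble games play the same role for the number of variables.

Deciding who wins such a game amounts to deciding whether a given amount of the resource suffices. This problem is $\PSPACE$-complete for the EF game, as shown by Pezzoli \cite{Pez}. Grohe \cite{Gro} proved that it is complete for polynomial time for the pebble game with a fixed number $k\ge2$ of pebbles. Kolaitis and Panttaja \cite{KP} proved that it is $\mathsf{EXPTIME}$-complete for the existential pebble game when $k$ is part of the input.

Our subject is the \emph{multi-structural} (MS) game, whose resource is the total number of quantifiers. It is due to Immerman \cite{Imm}, was rediscovered by Fagin, Lenchner, Regan, and Vyas \cite{FLRV}, and was developed further in \cite{FLVW,Beyond,PP}. For a fixed schema, the problem $\winms$ takes two finite sets $\cA,\cB$ of finite structures and a number $m$, and asks whether Spoiler wins the $m$-round MS game on $(\cA,\cB)$. Separation problems of this kind also arise in the inference of program invariants \cite{KPIA}.

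The best previous bounds that we know of are due to Fagin, Immerman, Kolaitis, Lenchner, and Sengupta \cite{FIKLS}. They placed $\winms$ in $\NEXP$ and showed that it is $\PSPACE$-hard on directed graphs, by using it as an oracle to approximate a quantified satisfiability problem. They conjectured that $\winms$ is $\NEXP$-complete. They also asked for its complexity on ordered structures, where their reduction does not apply.

Our main result (Theorem~\ref{thm:main}) confirms the conjecture for every schema with a relation symbol of arity at least two. The reduction is many-one and produces a single pair of unpebbled simple undirected graphs. The arity condition is necessary unless $\PSPACE=\NEXP$. Our second result (Theorem~\ref{thm:ordered}) is that on ordered structures with a further relation of arity at least two, $\winms$ is complete for $\NQ$, again already for a single pair of structures. The ordered problem is therefore, unconditionally, neither in $\NP$ nor $\NEXP$-hard.

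The source of the hardness is that a strategy for Spoiler consists of two strategies, one for each side, and neither sees the pebbles on the other side. Spoiler thus resembles a team with private information, a setting that Peterson and Reif \cite{PR} connected with $\NEXP$. In our reduction, Duplicator spells out a word on each side, and the atomic types of the pebbles reveal nothing about these words. On the right, Spoiler must give a truth value to the propositional variable named by the word. On the left, he must choose a true literal from a clause. Only then do the final pebbles expose both choices.

The main task is to make Spoiler follow this protocol when he may play anywhere, on either side. We use a device of Pezzoli \cite{Pez}, also used in \cite{FIKLS}: two gadgets that differ only in size become indistinguishable once too few rounds remain. We apply it to all transitions of a layered transition system. The structures contain every conceivable transition, and only sizes record which ones are legal. A single deviation then allows Duplicator to permute the states and win. In the other direction, we use \emph{parallel play} \cite{PP} to carry out all the size checks without additional rounds.

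\section{Preliminaries and Background}

A schema $\tau$ is a fixed finite list of relation and constant symbols. All structures are finite. Throughout, $N$ is the length of the input, in which universes are listed explicitly and $m$ is written in unary.\footnote{Binary notation makes no difference. If the two sides can be separated at all, they are separated by the disjunction of the formulas that describe the members of $\cA$ up to isomorphism, and this has $O(N)$ quantifiers.} Hardness always refers to polynomial-time many-one reductions. A structure is \emph{ordered} if it interprets a distinguished symbol $<$ as a linear order.

\subsection{The Games}

A \emph{pebbled structure} $\langle\bA\mid a_1,\dots,a_i\rangle$ is a structure together with a tuple of its elements. Two pebbled structures are a \emph{matching pair} if their tuples satisfy the same atomic formulas.

The MS game is played on two sets $\cA,\cB$ of pebbled structures, all with the same number of pebbles. In each round, Spoiler selects a side and adds a pebble to every structure on that side. Duplicator may then duplicate the structures on the other side at will, and she adds a pebble to each of them. She wins if, after the last round, some member of $\cA$ and some member of $\cB$ match. It is optimal for her to play \emph{obliviously}, that is, to make every possible reply. A formula \emph{separates} $(\cA,\cB)$ if it holds in all members of $\cA$ and in no member of $\cB$, with the pebbles interpreting its free variables.

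\begin{theorem}[\cite{Imm,FLRV}]\label{thm:fund}
Spoiler wins the $m$-round MS game on $(\cA,\cB)$ if and only if some first-order formula with at most $m$ quantifiers separates $(\cA,\cB)$.
\end{theorem}

The EF game is the variant with one structure on each side and no duplication. A \emph{position of length $i$} is a pair $(a_1,\dots,a_i;b_1,\dots,b_i)$ of tuples, one from each structure. We need the classical analysis of this game on linear orders (see \cite{Ros}). The \emph{gaps} of a tuple in a linear order are the possibly empty open intervals into which it cuts the order.

\begin{lemma}\label{lem:orders}
Duplicator wins the $j$-round EF game on two linear orders that both have at least $2^j-1$ elements. Hence she wins $j$ further rounds from any matching position in two linear orders in which every two corresponding gaps have equal size or both have size at least $2^j-1$.
\end{lemma}

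\subsection{Parallel Play}

Fix an odd number $m$ and two structures $\bA,\bB$. Let $Q_i$ be $\exists$ for odd $i$ and $\forall$ for even $i$. Let $\Phi_i$ be the set of formulas with free variables among $x_1,\dots,x_i$ that are equivalent, in $\bA$ and $\bB$, to one formula $Q_{i+1}x_{i+1}\cdots Q_mx_m\,\chi$ with $\chi$ quantifier-free. We write $(\exists x:\gamma)\,\psi$ for $\exists x(\gamma\wedge\psi)$ and $(\forall x:\gamma)\,\psi$ for $\forall x(\gamma\to\psi)$, and call $\gamma$ the \emph{guard}. The following is a syntactic form of the parallel play of Carmosino et al.\ \cite{PP}.

\begin{lemma}[Parallel Play]\label{lem:pp}
Let $\gamma_1,\dots,\gamma_r$ be quantifier-free formulas in $x_1,\dots,x_i$ that are mutually exclusive in $\bA$ and $\bB$, and let $\psi_1,\dots,\psi_r\in\Phi_i$. Then $\Phi_{i-1}$ contains $\bigvee_l(\exists x_i:\gamma_l)\,\psi_l$ if $i$ is odd, and $\bigwedge_l(\forall x_i:\gamma_l)\,\psi_l$ if $i$ is even.
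\end{lemma}

\begin{proof}
Let $\chi_l$ be the quantifier-free part for $\psi_l$. Once $x_1,\dots,x_i$ are fixed, at most one guard holds. So we can use the quantifier-free part $\bigvee_l(\gamma_l\wedge\chi_l)$ or $\bigwedge_l(\gamma_l\to\chi_l)$, respectively.
\end{proof}

\subsection{Pattern Satisfiability}

A \emph{pattern} of length $\lambda$ is a string $\pi\in\{0,1,*\}^\lambda$. For $w\in\{0,1\}^\lambda$, the string $\pi[w]$ is obtained by replacing each star of $\pi$ with the bit of $w$ in the same position. A \emph{literal} is a pair $(\pi,\varepsilon)$ with $\varepsilon\in\{0,1\}$, and a \emph{clause} is a set of literals.

\begin{definition}
An instance of $\psat$ is a set $\cC$ of clauses whose patterns have a common length $\lambda$. It is \emph{satisfiable} if there is a function $F\colon\{0,1\}^\lambda\to\{0,1\}$ such that, for every $C\in\cC$ and every $w\in\{0,1\}^\lambda$, some $(\pi,\varepsilon)\in C$ has $F(\pi[w])=\varepsilon$.
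\end{definition}

This is a variant of Bernays--Sch\"onfinkel satisfiability, and its hardness proof is standard; compare Lewis \cite{Lew}.

\begin{lemma}\label{lem:psat}
$\psat$ is $\NEXP$-hard. Every language in $\NQ$ has a reduction to $\psat$ that maps inputs of length $N$ to instances with $\lambda=O(\log^2N)$.
\end{lemma}

\begin{proof}
We use the simulation of machines by tilings \cite[Theorem~6.1.2]{BGG}. It applies to nondeterministic one-tape machines in a normal form that costs at most a polynomial slowdown. For each such machine there are a finite tile set $\Theta$, horizontal and vertical compatibility relations, and a linear-time map from inputs $x$ to words $\theta_0\cdots\theta_{|x|-1}$ over $\Theta$, with the following property. If the machine accepts $x$ in time and space $T$, then every square torus of side at least $T+2$ has a tiling whose first row begins with this word. If it does not accept $x$, then no such tiling exists. We may therefore use a torus of side $2^t$, where $t=N^{O(1)}$ for $\NEXP$ and $t=O(\log^2N)$ for $\NQ$.

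Encode tiles by bit strings of a fixed length. For $y,y'\in\{0,1\}^t$, read $F(yy'\theta)=1$ as ``tile $\theta$ is allowed in cell $(y,y')$''. The pairs $(y,\,y+1\bmod 2^t)$ are exactly the pairs $(\mu[w],\mu'[w])$, where $(\mu,\mu')$ is $(1^t,0^t)$ or $(*^j01^{t-j-1},\,*^j10^{t-j-1})$ for some $0\le j<t$. Take the following clauses:
\begin{itemize}
\item $\{(*^{2t}\theta,1):\theta\in\Theta\}$;
\item $\{(\mu{*^t}\theta,0),(\mu'{*^t}\theta',0)\}$ for each $(\mu,\mu')$ and each horizontally incompatible $(\theta,\theta')$;
\item $\{({*^t}\mu\theta,0),({*^t}\mu'\theta',0)\}$ for each $(\mu,\mu')$ and each vertically incompatible $(\theta,\theta')$;
\item $\{(y0^t\theta,0)\}$ for each $y<|x|$ and each $\theta\ne\theta_y$.
\end{itemize}
A tiling gives a satisfying $F$. Conversely, given a satisfying $F$, any choice of an allowed tile in each cell is a tiling with the required first row.
\end{proof}

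\section{The Upper Bounds}

The general upper bound is known.

\begin{proposition}[\cite{FIKLS}]\label{prop:nexp}
For every schema, $\winms$ is in $\NEXP$.
\end{proposition}

We remark that if all relation symbols are unary, then $\winms$ is in $\PSPACE$. In that case, two matching pebbled copies of one input structure are isomorphic, so only one of them needs to be kept. An alternating polynomial-time machine first guesses the sequence of sides. In each round it guesses Spoiler's move, generates all replies, and universally chooses an atomic type. It keeps at most one copy of that type of each input structure. It accepts if one side is empty at the end. This is correct because, once the sides are fixed, the subgames for different atomic types are independent.

On ordered structures, a logarithmic number of quantifiers always suffices. For strings, sharper bounds of this kind appear in \cite{PP}. We use the doubling trick of Stockmeyer and Meyer \cite{SM}.

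\begin{proposition}\label{prop:ordupper}
For every schema, $\winms$ on ordered structures is in $\NQ$.
\end{proposition}

\begin{proof}
We first express ``this structure is isomorphic to a member of $\cA$'' with $O(\log N)$ quantifiers. One-element structures can be treated by a separate case with $O(1)$ quantifiers. In all other structures, a quantified bit can be simulated by two quantified variables, the bit being $1$ when they are equal.

We define $\delta_l(x,y;\beta_0,\dots,\beta_{l-1})$ to say that $y$ lies $\sum_j\beta_j2^j$ steps after $x$. Let $\delta_0$ be $x=y$, and let $\delta_l$ be
\begin{align*}
\exists u\exists v\,\big[\,&\forall u'\forall v'\,\big((u',v')\in\{(x,u),(u,v)\}\to\delta_{l-1}(u',v';\beta_1,\dots,\beta_{l-1})\big)\\
&\wedge(\beta_0=0\to y=v)\wedge(\beta_0=1\to y\text{ is the successor of }v)\,\big].
\end{align*}
This has $O(l)$ quantifiers. So $O(\log N)$ quantifiers express that the position of an element in the order is the number with binary digits $\bar\beta$.

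Let $r$ be the maximum arity, and number the members of $\cA$. The desired formula says that there is a number $\nu$, given by $O(\log N)$ bits, with two properties. First, the last element has the same position as in the $\nu$-th member of $\cA$. Second, for all $y_1,\dots,y_r$ there are $\bar\beta_1,\dots,\bar\beta_r$ giving their positions, such that $y_1,\dots,y_r$ have the same atomic type over the pebbles and constants as the elements at these positions in the $\nu$-th member. The comparisons with the $\nu$-th member are finite tables and need no quantifiers.

The algorithm rejects if a member of $\cA$ is isomorphic to a member of $\cB$, which is easy to test for ordered structures. Otherwise the formula above separates $(\cA,\cB)$, and the algorithm accepts if $m$ is at least its number of quantifiers. In the remaining case, $m=O(\log N)$. The algorithm then guesses Spoiler's moves against the oblivious strategy, and checks that the $N^{O(m)}$ resulting pebbled structures include no matching pair from opposite sides.
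\end{proof}

\section{The Lower Bounds}

We proceed in three steps. Section~\ref{sec:system} turns an instance of $\psat$ into a transition system, and identifies two conditions under which a win for Spoiler yields a satisfying assignment. Section~\ref{sec:graphs} realizes the system by graphs, and Section~\ref{sec:ordered} realizes it by ordered structures.

\subsection{The Transition System}\label{sec:system}

Let $\cC$ be an instance with $\lambda=nk$, where $n\ge1$ and $k$ is odd. Only $k=1$ is needed for $\NEXP$-hardness. We split each pattern $\pi$ into $n$ blocks $\pi_1,\dots,\pi_n$ of length $k$, and likewise each word $w$. Put
\[
\Sigma=\{0,1\}^k,\qquad h=2n+6,\qquad m=h+k .
\]
Thus $m$ is odd and at least $9$. Let $\iota=*^\lambda$. We assume that $\cC$ contains the tautology $C_0=\{(\iota,0),(\iota,1)\}$. Let $\Pi$ be the set of patterns in $\cC$, and put
\[
\Lit=\Pi\times\{0,1,\bot\},\qquad Z=\Pi\times\{\bot\},\qquad U_c=\{(\iota,c)\}\quad(c=0,1).
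\]
The members of $Z$ act as literals that are always false.

\paragraph*{States and Transitions}
The set $S_i$ of \emph{states} of level $i$ is
\[
S_i=\{p\}\cup\{q_\sigma:\sigma\in\Sigma\}\ \ (1\le i<h),\qquad
S_h=\cC\sqcup\{U_0,U_1\},\qquad S_i=\Lit\ \ (h<i\le m).
\]
We write $q$ for $q_{0^k}$. For $2\le i\le m$, the set $D_i$ of \emph{labels} is $\Sigma$ for even $i<h$, is $\Pi$ for $h<i<m$, is $\Lit$ for $i=m$, and is $\{\bullet\}$ otherwise. For $\ell=(\pi,\varepsilon)\in\Lit$, put $\ell^{(i)}=\pi$ if $i<m$, and $\ell^{(m)}=\ell$.

A \emph{transition} of level $i$ is a triple in $S_{i-1}\times D_i\times S_i$, consisting of a source, a label, and a target. Objects of different levels are regarded as distinct. The \emph{legal} transitions are the following.
\begin{center}
\begin{tabular}{ll}
\hline
Level & Legal transitions\\
\hline
even $i<h$ & $(s,\sigma,p)$ and $(q_\sigma,\sigma,q)$, for all $s\in S_{i-1}$, $\sigma\in\Sigma$\\
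odd $i<h$ & $(s,\bullet,q_\sigma)$ and $(p,\bullet,p)$, for all $s\in S_{i-1}$, $\sigma\in\Sigma$\\
$i=h$ & $(s,\bullet,C)$ and $(q_\sigma,\bullet,U_c)$, for all $s\in S_{h-1}$, $C\in\cC$, $\sigma\in\Sigma$, $c\in\{0,1\}$\\
$i=h+1$ & $(Y,\ell^{(i)},\ell)$, for all $Y\in S_h$, $\ell\in Y\cup Z$\\
$i>h+1$ & $(\ell,\ell^{(i)},\ell)$, for all $\ell\in\Lit$\\
\hline
\end{tabular}
\end{center}
A \emph{run of length $i$} from $s\in S_1$ is a sequence $e_2,\dots,e_i$ of legal transitions of levels $2,\dots,i$ that forms a path starting at $s$. It is \emph{complete} if $i=m$. Its labels at levels $6,8,\dots,h-2$ form its \emph{word} $w\in\Sigma^n$. The \emph{outcome} of a complete run with word $w$ and last state $(\pi,\varepsilon)$ is $(\pi[w],\varepsilon)$.

We make outcomes visible by declaring the following pairs of labels to be \emph{linked}.
\begin{itemize}
\item For $1\le l\le k$ and $1\le j\le n$, a label of level $h+l$ with pattern $\pi$ is linked to the label $\sigma$ of level $2j+4$ if the $l$-th bit of $\pi_j[\sigma]$ is $1$.
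\item A label $(\pi,\varepsilon)$ of level $m$ is linked to all labels of level $2$ if $\varepsilon\in\{0,\bot\}$, and to all labels of level $4$ if $\varepsilon\in\{1,\bot\}$.
\end{itemize}
Two complete runs have links between the same pairs of levels if and only if they have the same outcome. No link joins consecutive levels.

\paragraph*{Good Runs}
Suppose that $F$ satisfies $\cC$. A complete run is \emph{good} if its outcome $(u,\varepsilon)$ has $F(u)=\varepsilon$. A run of even length $i<m$ is good if some extension of length $i+1$ is good. A run of odd length $i<m$ is good if every such extension is good.

\begin{lemma}\label{lem:good}
The run of length $1$ from $p$ is good, and the run of length $1$ from $q$ is not.
\end{lemma}

\begin{proof}
A run of length greater than $h$ has a unique completion. So a run of length $h$ with word $w$ and last state $Y$ is good exactly when $F(\pi[w])=\varepsilon$ for some $(\pi,\varepsilon)\in Y$. This holds for every $Y\in\cC$ and fails for $Y=U_{1-F(w)}$. Hence a run of length $h-1$ is good if and only if it ends in $p$.

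The same equivalence follows for all shorter runs by downward induction. At even levels below $h$, the state $p$ leads only to $p$, whereas every $q_\sigma$ can lead to $q$. At odd levels below $h$, the state $p$ can lead to $p$, and no $q_\sigma$ can.
\end{proof}

\paragraph*{Faithful Pairs}
The structures $\bA,\bB$ that we build will come with two kinds of data. First, each legal transition $e$ has a nonempty \emph{class} of elements in each structure. The elements of a class are indexed $1,2,\dots$, and the size of the class of a legal transition depends only on its level. Second, certain pairs $(a_1,b_1)\in A\times B$ are called \emph{openings}.

Let $e_2,\dots,e_i$ be a run from $p$ and $e'_2,\dots,e'_i$ a run from $q$. A position $(a_1,\dots,a_i;b_1,\dots,b_i)$ \emph{follows} these runs if $(a_1,b_1)$ is an opening and, for $2\le j\le i$, the elements $a_j$ and $b_j$ lie in the classes of $e_j$ and $e'_j$. The position is \emph{aligned} if in addition, for $2\le j\le i$, the transitions $e_j,e'_j$ have the same label and the elements $a_j,b_j$ have the same index.

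Consider a move by Spoiler from an aligned position. Let $s$ be the last state of the run on the side where he moves, and $t$ the last state of the other run. The move is \emph{critical} if it lies in the class of a legal transition $(s,d,s')$ of the next level such that $(t,d,s')$ is illegal. A move in the first round is critical if some reply completes it to an opening.

\begin{definition}
The pair $(\bA,\bB)$ is \emph{faithful} if the following hold.
\begin{description}
\item[(F1)] In the $m$-round EF game, if Spoiler makes a non-critical move from the empty position or from an aligned position, then Duplicator can win.
\item[(F2)] A position that follows two complete runs with the same outcome is a matching pair.
\end{description}
\end{definition}

\begin{lemma}[Extraction Lemma]\label{lem:extract}
If $(\bA,\bB)$ is faithful and Spoiler wins the $m$-round MS game on $(\{\bA\},\{\bB\})$, then $\cC$ is satisfiable.
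\end{lemma}

\begin{proof}
By Theorem~\ref{thm:fund}, some prenex sentence $\psi$ with exactly $m$ quantifiers is true in $\bA$ and false in $\bB$. We assume nothing about its prefix. Fix Skolem functions for $\psi$ in $\bA$ and for $\neg\psi$ in $\bB$. Call a tuple from $\bA$ \emph{consistent} if each entry at an existential quantifier of $\psi$ is the value of the Skolem function on the earlier entries. Define consistency in $\bB$ in the same way, using the universal quantifiers. A position is consistent if each of its two tuples is.

No consistent position of length $m$ is a matching pair. In a shorter consistent position, the Skolem functions prescribe a move for Spoiler, on a side that depends only on the round, and every reply keeps the position consistent. By (F1), \emph{the move prescribed in the empty position, or in a consistent aligned position, is critical.}

Complete the prescribed first move to an opening, and use this opening throughout. Given $w\in\Sigma^n$, put $\sigma_{2j+4}=w_j$ for $1\le j\le n$, and $\sigma_2=\sigma_4=\sigma_h=0^k$. We extend the opening round by round, always replying with the index that Spoiler used. Up to round $h$, the last states in $\bA$ and $\bB$ will be $p$ and $q_{\sigma_i}$ before an even round $i$, and $p$ and $q$ before an odd round.
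\begin{itemize}
\item In an even round $i<h$, the only critical moves are in $\bB$, in the class of $(q_{\sigma_i},\sigma_i,q)$. We reply in the class of $(p,\sigma_i,p)$.
\item In an odd round $3\le i<h$, the only critical moves are in $\bA$, in the class of $(p,\bullet,p)$. We reply in the class of $(q,\bullet,q_{\sigma_{i+1}})$.
\item In round $h$, the prescribed move is in $\bB$, in the class of $(q,\bullet,U_c)$ for some $c$. Call this value $c(w)$. We reply in the class of $(p,\bullet,C)$, for any $C\in\cC$ that we choose.
\end{itemize}
All these positions are consistent and aligned. If $C=C_0$, then there is no critical move in $\bB$ in round $h+1$, because $U_{c(w)}\subseteq C_0$. Hence round $h+1$ is played in $\bA$, and this is so for every $w$ and $C$. The prescribed move selects a literal $\ell(w,C)\in C$, since moves to members of $Z$ are not critical.

Suppose that we reply by selecting any $\ell'\in U_{c(w)}\cup Z$ with the same pattern as $\ell(w,C)$. If $k=1$, both runs are now complete. If $k>1$, the position is still aligned, and from now on each state has just one legal outgoing transition. In each round, the prescribed move takes this transition on one side, and we take the one on the other side. The position stays aligned through round $m-1$. In either case we reach a consistent position that follows two complete runs with word $w$, ending in $\ell(w,C)$ and in $\ell'$.

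Now fix $w$ and $C$, write $\ell(w,C)=(\pi,\varepsilon)$, and let $u=\pi[w]$. We use the construction twice.
\begin{itemize}
\item With the word $w$, the clause $C$, and $\ell'=(\pi,\bot)$, it gives a consistent $m$-tuple in $\bA$ whose run has outcome $(u,\varepsilon)$.
\item With the word $u$, the clause $C_0$, and $\ell'=(\iota,c(u))$, it gives a consistent $m$-tuple in $\bB$ whose run has outcome $(u,c(u))$.
\end{itemize}
Consistency is a condition on each tuple separately, so these two tuples form a consistent position, and they cannot match. They begin with the fixed opening, so (F2) gives $\varepsilon\ne c(\pi[w])$. As $w$ and $C$ were arbitrary, $F=1-c$ satisfies $\cC$.
\end{proof}

\subsection{NEXPTIME-Hardness on Graphs}\label{sec:graphs}

In this section $k=1$, so $m=h+1$.

\paragraph*{The Base Graph}
Enlarge each $S_i$ to a set $P_i$ by adding a \emph{spare copy} $\hat s$ of each state $s$. If $r$ is itself spare, put $\hat r=r$. We declare $(\hat s,d,r')$ legal exactly when $(s,d,r')$ is, and we declare every transition with a spare target illegal. Runs from $S_1$ therefore never visit spare copies. Let
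\[
V_1=P_1,\qquad V_i=P_{i-1}\times D_i\times P_i\quad(2\le i\le m),
\]
and regard each $r\in V_1$ as its own target. The \emph{base graph} $X$ has the vertices in $V_1,\dots,V_m$, together with two vertices $K_r,K'_r$ for each $r\in V_1$. Its edges join
\begin{itemize}
\item $v\in V_{i-1}$ and $e\in V_i$, whenever the target of $v$ is the source of $e$;
\item any two transitions whose labels are linked;
\item $r$ and $K_r$, as well as $K_r$ and $K'_r$, for each $r\in V_1$.
\end{itemize}
We call $\{r,K_r,K'_r\}$ the \emph{gadget} of $r$. Links join the odd level $m$ to even levels, so $X$ is bipartite. The edges do not depend on legality. Consequently, any permutations $\rho_1,\dots,\rho_m$ of $P_1,\dots,P_m$ induce an automorphism of $X$. It maps $(r,d,r')\in V_i$ to $(\rho_{i-1}(r),d,\rho_i(r'))$, and the gadget of $r$ to the gadget of $\rho_1(r)$.

\paragraph*{The Reduction Instance}
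To obtain $\bA$ and $\bB$, replace each vertex of $X$ by a clique, called its \emph{class}. Join two classes completely if they are adjacent in $X$. The sizes of the classes of transitions are as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
Level $i$ & Legal & Illegal\\
\hline
even & $m-i$ & $m$\\
odd, $3\le i<m$ & $m$ & $m-i$\\
$i=m$ & $2$ & $0$\\
\hline
\end{tabular}
\end{center}
In each gadget, $r$ has size $1$ and $K'_r$ has size $2$. The class $K_r$ has size $m-2$, except that $K_p$ has size $m$ in $\bA$, and $K_q$ has size $m$ in $\bB$. This is the only difference between the two graphs. Both can be built in polynomial time. An \emph{opening} consists of a vertex of $\bA$ in one of the classes $p,K_p,K'_p$, and a vertex of $\bB$ in the corresponding class $q,K_q,K'_q$.

\begin{lemma}\label{lem:faithful}
The pair $(\bA,\bB)$ is faithful.
\end{lemma}

\begin{proof}
For (F2), note that the pebbles on each side are distinct. The first pebble can be adjacent only to the second, and it is so on one side exactly when it is so on the other. Among the remaining pebbles, consecutive ones are adjacent, and all other edges are links, which the outcome determines.

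For (F1), suppose that Spoiler makes a non-critical move in round $i$. Duplicator will choose permutations $\rho_j$. She views the induced automorphism $f$ of $X$ as a pairing of the classes on the side where Spoiler just moved with the classes on the other side. This pairing will respect all earlier pebbles. From round $i$ on, she answers a previously pebbled vertex by its partner, and a new vertex by a new vertex of the paired class. She wins unless she runs out of vertices, which can happen only in paired classes of different sizes.

\smallskip\noindent\emph{Rounds $i\ge2$.} Let $s$ and $t$ be the last states on Spoiler's side and on the other side. By default, $\rho_j$ exchanges the level-$j$ states of the two runs if $j<i$, and is the identity if $j\ge i$. There are four cases for the move.
\begin{enumerate}
\item[(a)] It is not in a class of $V_i$. She keeps the default.
\item[(b)] It is in $(r,d,r')\in V_i$ with $r\ne s$. She replaces $\rho_{i-1}$ by a permutation with $s\mapsto t$ and $r\mapsto\hat r$. This exists because $t$ is not spare. The paired class is $(\hat r,d,r')$.
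\item[(c)] It is in an illegal $(s,d,r')\in V_i$. She lets $\rho_i$ exchange $r'$ and $\widehat{r'}$. The paired class $(t,d,\widehat{r'})$ is illegal too.
\item[(d)] It is in a legal $(s,d,r')\in V_i$. She keeps the default. The paired class $(t,d,r')$ is legal because the move is not critical.
\end{enumerate}
In all cases $f$ preserves legality above level $i$, since a state and its spare copy have the same legal outgoing transitions. The classes pebbled before round $i$ are paired with classes of equal size, and so is the class pebbled in round $i$ in cases (b)--(d).

Hence a pair of classes of $V_j$ with different sizes has $j\le i$, and it receives no pebble in the first $j$ rounds. Both classes have at least $m-j$ vertices, so she does not run out. The same count, with $j=2$, applies to the classes $K_r$. Indeed, if one of them is played in round $i=2$, then we are in case (a), so $\rho_1$ exchanges $p$ and $q$, and all the $K_r$ are paired with classes of equal size.

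\smallskip\noindent\emph{Round $1$.} If the move is outside all gadgets, she takes $f$ to be the identity. If it is in the gadget of $r$, then $K_r$ has size $m-2$ on that side, since the move is not critical. She lets $\rho_1$ exchange $r$ and $\hat r$, and all other $\rho_j$ are the identity.

In both cases, the only pairs of different sizes are pairs $K_{r'},K_{\rho_1(r')}$ whose gadgets do not contain the first pebbles. She can run out only in round $m$, and only if all of the rounds $2,\dots,m$ are played in one such pair. She then makes her last move in the $K'$-class next to the exhausted class. On both sides, the last pebble is adjacent to pebbles $2,\dots,m-1$, and is neither adjacent nor equal to the first pebble. So she wins.
\end{proof}

\begin{lemma}\label{lem:sentence}
If $\cC$ is satisfiable, then a sentence with $m$ quantifiers is true in $\bA$ and false in $\bB$.
\end{lemma}

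\begin{proof}
Fix a satisfying $F$. For $i\ge2$, define the following formulas, omitting the conjuncts that mention $x_0$:
\begin{align*}
\step_i&:=E(x_{i-1},x_i)\wedge\neg E(x_{i-2},x_i)\wedge x_i\ne x_{i-2},\\
\twin_i(y)&:=E(x_i,y)\wedge E(x_{i-1},y)\wedge\neg E(x_{i-2},y).
\end{align*}
Suppose that $x_1\in V_1$ and that $\step_2,\dots,\step_{i-1}$ hold. Recall that $X$ has no triangles and that $x_1$ is alone in its class. By induction on $i$, the formula $\step_i$ says that the class of $x_i$ is a neighbor in $X$ of the class of $x_{i-1}$, other than the class of $x_{i-2}$. When it holds, $\twin_i$ defines the other vertices in the class of $x_i$.

For $2\le i<m$, let
\[
\bg_i:=(Q_{i+1}x_{i+1}:\gamma_{i+1})\cdots(Q_mx_m:\gamma_m)\,\mathit{true},
\quad\text{where }\ \gamma_j:=\twin_i(x_j)\wedge\bigwedge_{i<l<j}x_j\ne x_l .
\]
Let $z$ be the size of the class of $x_i$. If $i+z\le m$, then the first quantifier with an empty range is that of $x_{i+z}$. Otherwise no range is empty. Therefore
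\begin{equation}\label{eq:big}
\bg_i\text{ is false}\iff i+z\text{ is odd and at most }m .
\end{equation}

For odd $i\ge5$, let $\far_i$ be $(\forall x_{i+1}:x_{i+1}=x_i)\,\forall y\,\neg(E(x_i,y)\wedge E(x_{i-4},y))$, which we simplify to the equivalent formula
\[
\far_i:=\forall x_{i+1}\,\neg\big(E(x_i,x_{i+1})\wedge E(x_{i-4},x_{i+1})\big).
\]
Let $\far_3$ be $\mathit{true}$. Let $\acc$ be the quantifier-free formula saying that the edges from $x_m$ to $x_2,x_4,\dots,x_{m-3}$ are the links of some good complete run. Define
\begin{align*}
\varphi_m&:=\acc,\\
\varphi_i&:=\bg_i\vee(\exists x_{i+1}:\step_{i+1})\,\varphi_{i+1}&&(i\text{ even}),\\
\varphi_i&:=\bg_i\wedge\far_i\wedge(\forall x_{i+1}:\step_{i+1})\,\varphi_{i+1}&&(i\text{ odd},\ 3\le i<m).
\end{align*}
The guards $\twin_i(x_{i+1})$ and $\step_{i+1}$ disagree on $E(x_{i-1},x_{i+1})$. The formula $\far_i$ only adds a quantifier-free conjunct under $\forall x_{i+1}$. So $\varphi_i\in\Phi_i$ by Lemma~\ref{lem:pp}.

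\smallskip\noindent\emph{Claim.} Let $2\le i<m$ and $x_1\in S_1$, and let $x_2,\dots,x_i$ lie in the classes of a run from $x_1$. Then, in either graph, $\varphi_i$ holds if and only if the run is good.

We use downward induction. By \eqref{eq:big}, $\bg_i$ is false for even $i$ and true for odd $i$. For odd $i$, the formula $\far_i$ is also true, because the odd levels below $m$ carry no links. It remains to examine the vertices $x_{i+1}$ that satisfy $\step_{i+1}$. Those in legal classes of $V_{i+1}$ correspond exactly to the extensions of the run. For them, $\varphi_{i+1}$ expresses goodness, by induction or by the definition of $\acc$. We show that the other candidates have no effect.
\begin{itemize}
\item Let $i$ be odd. The other candidates lie in illegal classes of $V_{i+1}$, which have size $m$, or in classes of $V_{i-1}$, which have size at least $m-i+1$. They satisfy $\bg_{i+1}$, and hence $\varphi_{i+1}$.
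\item Let $i\le m-3$ be even. A candidate in an illegal class of $V_{i+1}$ (of size $m-i-1$) or in a class of $V_m$ (of size $2$) falsifies $\bg_{i+1}$. The remaining candidates lie in $V_{i-1}$. This requires $i\ge4$, since a member of $V_2$ has just one neighbor in $V_1$. Now $V_{i-2}$ contains a transition from the target of the class of $x_{i-3}$ to the source of the class of $x_{i+1}$. Its class is nonempty, so $\far_{i+1}$ fails. In each case $\varphi_{i+1}$ is false.
\item Let $i=m-1$. The illegal classes of $V_m$ are empty, so the other candidates lie in $V_{m-2}$. As $m-2\ge7$, they are adjacent to neither $x_2$ nor $x_4$, and so they falsify $\acc$.
\end{itemize}
This proves the claim.

Call a vertex \emph{simplicial} if its neighbors form a clique. The simplicial vertices are exactly those in the classes $K'_r$, because every other nonempty class has two nonempty neighbors in the triangle-free graph $X$. So $V_1$ is defined by the formula $\alpha(x_1)$ saying that some simplicial vertex is at distance exactly two from $x_1$. This formula has the prefix $\exists\exists\forall\forall$. Using the variables $x_3,x_5,x_6,x_8$ shows that it belongs to $\Phi_2$. By Lemma~\ref{lem:pp},
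\[
\psi:=\exists x_1\big[(\forall x_2:x_2=x_1)\,\alpha(x_1)\ \wedge\ (\forall x_2:\step_2)\,\varphi_2\big]
\]
belongs to $\Phi_0$.

In $\bA$, take $x_1=p$. If $x_2$ lies in $K_p$ or in an illegal class of $V_2$, then $\bg_2$ holds. If it lies in a legal class, then $\varphi_2$ holds by the claim and Lemma~\ref{lem:good}. So $\bA\models\psi$.

In $\bB$, a witness $x_1$ would have to be some $r\in V_1$. The choice $r=q$ fails by the claim and Lemma~\ref{lem:good}. If $r\ne q$, take $x_2$ in $K_r$, which has size $m-2$. Then $\bg_2$ is false. Every $x_3$ that satisfies $\step_3$ lies in $K'_r$ and falsifies $\bg_3$. Hence $\varphi_2$ is false, and $\bB\not\models\psi$.
\end{proof}

These lemmas give our main result.

\begin{theorem}\label{thm:main}
For every schema with a relation symbol of arity at least two, $\winms$ is $\NEXP$-complete. Hardness holds even when each side consists of one unpebbled structure. For the schema with a single binary relation, these two structures can be taken to be simple undirected graphs.
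\end{theorem}

\begin{proof}
Membership is Proposition~\ref{prop:nexp}. For hardness on graphs, we use Lemma~\ref{lem:psat} and map $\cC$ to the instance $\langle m,(\{\bA\},\{\bB\})\rangle$. If $\cC$ is satisfiable, then Spoiler wins by Lemma~\ref{lem:sentence} and Theorem~\ref{thm:fund}. If Spoiler wins, then $\cC$ is satisfiable by Lemmas~\ref{lem:extract} and~\ref{lem:faithful}.

For another schema, choose a symbol $R$ of arity at least two, let $R(x,y,\dots)$ hold exactly when $E(x,y)$ does, and leave the other relations empty. Then $R$ and $E$ are quantifier-free definable from each other. If there are constants, interpret all of them by one new isolated vertex. It forms a class fixed by every automorphism in Lemma~\ref{lem:faithful}. It satisfies neither $\alpha$ nor any $\step_i$ or $\twin_i$, so the proof of Lemma~\ref{lem:sentence} is also unaffected.
\end{proof}

\subsection{Hardness on Ordered Structures}\label{sec:ordered}

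The proof of Proposition~\ref{prop:ordupper} shows that a hard ordered instance has only $O(\log N)$ rounds. We will therefore take both $n$ and $k$ logarithmic. An ordered structure has no nontrivial automorphism, so we replace the permutations $\rho_j$ by winning strategies on long linear orders.

\paragraph*{The Reduction Instance}
Let $M=2^m$. Now let $P_i$ be a linear order consisting of $2M+2$ identical \emph{periods}. A period contains one \emph{occurrence} of each state in $S_i$, and each occurrence has $M$ \emph{dead} points immediately before it and $M$ immediately after it. The \emph{kind} of a point is either ``dead'' or the state of which it is an occurrence. We identify each state $s$ with its occurrence in period $M+1$, and write $\hat s$ for its occurrence in period $M+2$. For all other points, put $\hat r=r$.

Define $V_1,\dots,V_m$ from the $P_i$ as before. A transition $(r,d,r')\in V_i$ is legal if $r'\in S_i$ and $r$ is an occurrence of a state $s$ for which $(s,d,r')$ is legal. In $V_1$, only $p$ is legal in $\bA$, and only $q$ is legal in $\bB$. There are no gadgets. Put
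\[
z_m=1,\qquad z_i=2z_{i+1}\ \ (i\text{ even}),\qquad z_i=2z_{i+1}+1\ \ (i<m\text{ odd}),
\]
so that $2^{m-i}\le z_i<2^m$. Each $v\in V_i$ has a class. Its size is $z_i$ if $i$ is odd and $v$ is legal, or if $i$ is even and $v$ is illegal. Otherwise its size is $z_i-1$.

Fix an order on each $D_i$. Elements are ordered first by level, then lexicographically by $v$, and then by index. The directed relation $E$ has arcs
\begin{itemize}
\item in both directions between distinct elements of the same class;
\item from the class of $v\in V_{i-1}$ to that of $e\in V_i$, whenever the target of $v$ is the source of $e$;
\item between the classes of two transitions with linked labels, from the higher level to the lower.
\end{itemize}
An \emph{opening} consists of an element of the class $p\in V_1$ in $\bA$ and the element with the same index of the class $q\in V_1$ in $\bB$. The two structures can be built in time polynomial in $2^m$ and the size of $\cC$.

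\begin{lemma}\label{lem:ordfaithful}
The ordered pair of structures $(\bA,\bB)$ is faithful.
\end{lemma}

\begin{proof}
For (F2), the pebbles on each side are strictly increasing. Their arcs are those from each pebble to the next, and those given by the links.

For (F1), suppose that Spoiler makes a non-critical move in round $i$. Duplicator maintains an auxiliary EF game on two copies of each order $P_j$. She answers a move in the class $(r,d,r')\in V_j$ in the class $(\tilde r,d,\tilde r')$, where $\tilde r$ and $\tilde r'$ are her replies to $r$ and $r'$ in the games on $P_{j-1}$ and $P_j$. For $V_1$ she uses only the game on $P_1$. This pairs up the classes that get played. In paired classes of equal size she copies the index. In paired classes of different sizes she plays a further EF game on the two orders of indices.

Each auxiliary game receives at most one move per round. The relations $=$, $<$, and $E$ between two elements are determined by their levels and labels, by comparisons of points within each $P_j$, and by the comparison of their indices if they share a class. So it suffices for her to win all the auxiliary games.

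By default, for $j<i$ the game on $P_j$ starts from the level-$j$ states of the two runs. These have at least $M$ points on either side, so she wins by Lemma~\ref{lem:orders}. For $j\ge i$, she copies moves in $P_j$. We go through the four cases in the proof of Lemma~\ref{lem:faithful}. If $i=1$, then only (a) and (c) occur, where (c) now means a move in an illegal class $r'\in V_1$. In cases (a) and (d) she keeps the default.

In case (b), she needs a point $\tilde r$ of the same kind as $r$ such that she wins $m$ rounds on $P_{i-1}$ from $(s,r;t,\tilde r)$. If fewer than $M$ points lie strictly between $r$ and $s$, then $r$ is dead, and she takes the dead point at the same offset from $t$. If $r$ is in the first or the last period, she takes $\tilde r=r$. Otherwise she takes the point corresponding to $r$ in the second period if $r<s$, and in the next-to-last period if $r>s$. Each time, corresponding gaps have equal size or both have size at least $M$, so Lemma~\ref{lem:orders} applies.

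In case (c), she answers $r'$ by $\widehat{r'}$, so that her class is illegal too. If $\widehat{r'}\ne r'$, she changes her strategy on $P_i$. She plays the EF game on the order of the $2M+2$ periods, starting from $(M+1;M+2)$, and copies offsets within periods. This strategy wins by Lemma~\ref{lem:orders}, and it preserves kinds.

In all cases, her replies preserve kinds in $P_i$ and are the identity in $P_j$ for $j>i$. So they preserve legality above level $i$. As before, it follows that paired classes of $V_j$ with different sizes receive no pebble in the first $j$ rounds. Both have at least $z_j-1\ge2^{m-j}-1$ elements, so she wins on them by Lemma~\ref{lem:orders}.
\end{proof}

\begin{lemma}\label{lem:ordsentence}
If $\cC$ is satisfiable, then a sentence with $m$ quantifiers is true in the ordered structure $\bA$ and false in $\bB$.
\end{lemma}

\begin{proof}
We measure classes by alternating bisection, as is done for linear orders in \cite{FLRV,PP}. Write $y\sim x$ if $y=x$ or there are arcs in both directions between them. This says that $x$ and $y$ lie in the same class.

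Let $I$ be an interval of a class, defined by a quantifier-free formula with parameters among $x_1,\dots,x_j$, and let $x_j\in I$. Put $I^-=\{y\in I:y\sim x_j,\ y<x_j\}$ and $I^+=\{y\in I:y\sim x_j,\ y>x_j\}$. Define $\bg^I_m:=\mathit{true}$ and, for $j<m$,
\begin{align*}
\bg_j^I&:=\bigvee_{J\in\{I^-,I^+\}}(\exists x_{j+1}:x_{j+1}\in J)\,\bg_{j+1}^J&&(j\text{ even}),\\
\bg_j^I&:=\bigwedge_{J\in\{I^-,I^+\}}\big[J\ne\emptyset\wedge(\forall x_{j+1}:x_{j+1}\in J)\,\bg_{j+1}^J\big]&&(j\text{ odd}).
\end{align*}
For every nonempty $I$ we have
\begin{equation}\label{eq:bisect}
(Q_jx_j:x_j\in I)\,\bg^I_j\iff|I|\ge z_j .
\end{equation}
This is clear for $j=m$, and follows by downward induction. For odd $j<m$, the left side says that some point of $I$ has at least $z_{j+1}$ points of $I$ on both sides. For even $j$, it says that every point of $I$ has at least $z_{j+1}$ points of $I$ on some side.

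For odd $j<m$, we write $J\ne\emptyset$ as $(\forall x_{j+1}:\gamma)\,\exists x_{j+2}\,(x_{j+2}\in J)$. For $I^+$, the guard $\gamma$ is $x_{j+1}=x_j$. For $I^-$, it is $x_{j+1}\ne x_j\wedge\neg E(x_j,x_{j+1})$, which is satisfied by any element of level $1$ outside the class of $x_j$. The four guards on $x_{j+1}$ are then mutually exclusive. For even $j$, so are the two guards. Hence $\bg_j^I\in\Phi_j$ by Lemma~\ref{lem:pp}.

Let $\bg_i$ be $\bg_i^I$ with $I$ the class of $x_i$, and let
\[
\step_i:=E(x_{i-1},x_i)\wedge\neg E(x_i,x_{i-1})\wedge x_{i-1}<x_i .
\]
This says that $x_i$ lies one level above $x_{i-1}$, in a class whose source is the target of the class of $x_{i-1}$. Fix a satisfying $F$. Let $\nxt_m$ be the quantifier-free formula saying that the arcs from later to earlier variables are the links of some good complete run. Define
\[
\varphi_i:=\begin{cases}\bg_i\wedge\nxt_i&(i\text{ odd}),\\ \bg_i\vee\nxt_i&(i\text{ even}),\end{cases}
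\qquad\quad
\nxt_{i-1}:=(Q_ix_i:\step_i)\,\varphi_i .
\]
The guard $\step_{i+1}$ excludes all the guards on $x_{i+1}$ in $\bg_i$. So $\varphi_i\in\Phi_i$ for every $i$.

We claim that if $x_1,\dots,x_i$ lie in the classes of a state of $S_1$ and a run from it, then $\nxt_i$ holds exactly when the run is good. This is clear for $i=m$. To pass from $i$ to $i-1$, we use \eqref{eq:bisect}. For odd $i$, the formula $\bg_i$ holds somewhere in each legal class of $V_i$, and nowhere in an illegal one. For even $i$, it fails somewhere in each legal class, and nowhere in an illegal one. So illegal classes do not affect $\nxt_{i-1}$, and each legal class contributes exactly the goodness of the corresponding extension. This proves the claim.

By \eqref{eq:bisect}, $\bg_1$ holds somewhere in a class exactly when the class has at least $z_1$ elements. The only such class is $p\in V_1$ in $\bA$, and $q\in V_1$ in $\bB$. By the claim and Lemma~\ref{lem:good}, the sentence $\exists x_1\varphi_1\in\Phi_0$ is true in $\bA$ and false in $\bB$.
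\end{proof}

\begin{theorem}\label{thm:ordered}
Suppose that the schema contains $<$ and another relation symbol of arity at least two. Then $\winms$ on ordered structures is complete for $\NQ$. Hardness holds even when each side consists of one unpebbled structure.
\end{theorem}

\begin{proof}
Membership is Proposition~\ref{prop:ordupper}. For hardness, Lemma~\ref{lem:psat} gives an instance $\cC$ with $\lambda=O(\log^2N)$. Let $n=k$ be the least odd integer that is at least $\sqrt\lambda$, and pad all patterns with zeros to length $nk$. This preserves satisfiability. Now $m=O(\log N)$, so $\bA$ and $\bB$ can be built in polynomial time. By Lemmas~\ref{lem:extract}, \ref{lem:ordfaithful}, and~\ref{lem:ordsentence} and Theorem~\ref{thm:fund}, Spoiler wins the $m$-round game exactly when $\cC$ is satisfiable. Other schemas are handled as in Theorem~\ref{thm:main}, with the element that interprets the constants placed last in the order.
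\end{proof}

The class $\NQ$ is closed under polynomial-time many-one reductions. By the nondeterministic time hierarchy theorem \cite{SFM}, it lies strictly between $\NP$ and $\NEXP$.

\begin{corollary}
For the schemas of Theorem~\ref{thm:ordered}, $\winms$ on ordered structures is $\NP$-hard, is not in $\NP$, and is not $\NEXP$-hard.
\end{corollary}

\section{Concluding Remarks}

We have determined the complexity of deciding the winner of the MS game, with and without an order, in the presence of a relation of arity at least two. Table~\ref{tab:summary} compares our results with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Game} & \textbf{Complexity} & \textbf{Reference}\\
\hline
EF & $\PSPACE$-complete & \cite{Pez}; \cite{FIKLS} for digraphs\\
MS, $m$ fixed & in $\mathsf{LOGSPACE}$ & \cite{FIKLS}\\
MS & $\PSPACE$-hard, in $\NEXP$ & \cite{FIKLS}\\
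MS, even on two graphs & $\NEXP$-complete & Theorem~\ref{thm:main}\\
MS, ordered structures & $\NQ$-complete & Theorem~\ref{thm:ordered}\\
\hline
\end{tabular}
\caption{The complexity of deciding whether Spoiler wins.}
\label{tab:summary}
\end{table}

Our lower bounds use a binary relation to expose the hidden words, so they do not apply to strings, where all relations other than the order are unary. Proposition~\ref{prop:ordupper} gives an upper bound for strings, but we do not know the exact complexity. The reductions also depend on Spoiler having no round to spare. It would be interesting to know how hard it is to approximate the least number of quantifiers that separates two graphs.

\end{document}
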